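\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,mathrsfs,tikz-cd}
\usepackage[margin=1.1in]{geometry}
\usepackage[hidelinks]{hyperref}

\newcommand{\point}{\par\medskip\noindent\refstepcounter{subsection}\thesubsection. }
\newcommand{\bpoint}[1]{\point{\bf #1.} }
\newcommand{\epoint}[1]{\point{\em #1.} }
\newcommand{\tpoint}[1]{\point{\bf #1. ---} }
\numberwithin{equation}{section}

\newcommand{\A}{\mathbb{A}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\oh}{\mathscr{O}}
\newcommand{\cE}{\mathscr{E}}
\newcommand{\cN}{\mathscr{N}}
\newcommand{\cG}{\mathscr{G}}
\newcommand{\HoG}{Ho\mathscr{G}}
\newcommand{\Oalg}{\Omega^2_{\mathrm{alg},d}(BGL)}
\DeclareMathOperator{\tp}{top}
\DeclareMathOperator{\mot}{mot}
\DeclareMathOperator{\colim}{colim}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Isom}{Isom}
\DeclareMathOperator{\rk}{rk}

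\begin{document}
\title{Algebraic Bott periodicity from a Quot scheme}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Larson and Vakil's algebro-geometric Bott
periodicity theorem, together with its topological and motivic
specializations. The Quot scheme of points on the affine line models
both sides, and its frame bundle is contracted in the limit by a
straight line. No approximation theorem for spaces of holomorphic maps
and no motivic connectivity theorem is used. The motivic statement
comes out over $\Z$, and without suspending.
\end{abstract}

\maketitle
\tableofcontents

\begin{figure}[ht]
\[
\begin{tikzcd}[column sep=small]
& Q_{r,n}=\{\oh[z]^r\twoheadrightarrow M\}
  \arrow[dl,"\psi"'] \arrow[dr,"\rho"] & \\
\{\text{framed bundles on }\PP^1\} && BGL(n)
\end{tikzcd}
\]
\caption{Remember the kernel, or remember the vector space $M$.}
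\label{f:roof}
\end{figure}

\section{Introduction}

Bott's periodicity theorem \cite{Bott} identifies each component of
$\Omega^2BU$ with $BU$. Larson and Vakil \cite{LV} showed that it
reflects a statement about moduli spaces over $\Z$: as the rank grows,
the stack of vector bundles on $\PP^1$ framed at infinity becomes
indistinguishable from $BGL$. They also identified the complex
realization of their isomorphism with the classical one, and an
appendix by Church does the same for motivic spaces. Here we derive
all three statements from one piece of linear algebra.

The idea is the following (Figure~\ref{f:roof}). Take a bundle on
$\PP^1$ with $r$ sections that form a basis at $\infty$. Its dual is a
subsheaf of $\oh^r$ of finite colength. So it amounts to a vector
space $M$ with an endomorphism and $r$ vectors that generate $M$ under
that endomorphism. Stabilizing adds new generators. Once there are
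$\dim M$ new ones, they can take over the job of generating $M$, and
the old data can be scaled to zero. In the limit, only the vector
space is left.

\bpoint{Main result}\label{s:main}
Fix $d\in\Z$. Let $U_{r,d}(m)$ be the stack of rank $r$, degree $d$
vector bundles $\cE$ on $\PP^1$, trivialized (``framed'') at $\infty$,
such that $\cE(m)$ is globally generated. Call a sequence of pairs of
positive integers $(r_i,m_i)$ {\em admissible} if both entries are
weakly increasing and $r_i\to\infty$. Adding trivial summands gives a
sequence of stacks
\[
U_\bullet:\qquad U_{r_1,d}(m_1)\longrightarrow U_{r_2,d}(m_2)
\longrightarrow\cdots,
\]
and $\Oalg$ is defined in \cite[\S6]{LV} to be any such sequence. It
lives in a homotopy category $\HoG$, recalled in \S\ref{s:cat} along
with its realizations $\tp$ and $\mot$. The class $[\cE]-r$ defines a
map $\lambda$ from these realizations to $\Omega^2_dBU$ and to
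$\Omega_{\PP^1}K$ respectively, where $K$ is algebraic K-theory. In
both settings $\beta$ denotes the Bott map, which is multiplication by
$b=[\oh(1)]-1$.

\tpoint{Theorem (Bott periodicity, {\cite[Thm.~1.3]{LV}})}\label{t:main}
{\em
\begin{enumerate}
\item[(a)] Over any base $B$, the sequences $U_\bullet$ are objects of
$\HoG$, all canonically isomorphic, and $\cE\mapsto\pi_*\cE(m-1)$
induces an isomorphism
\[
\mu:\Oalg\overset{\sim}{\longrightarrow}BGL .
\]
\item[(b)] Over $\C$, the maps $\lambda:\tp(\Oalg)\to\Omega^2_dBU$ and
$\beta:\Z\times BU\to\Omega^2BU$ are homotopy equivalences, and
$\lambda$ identifies $\tp(\mu)$ with Atiyah's periodicity isomorphism
$\alpha=\beta^{-1}$.
\item[(c)] If $B$ is Noetherian of finite dimension, then $\mu$ induces
an equivalence of motivic spaces. If $B$ is also regular and
separated (for example a field, or $\Z$), then
$\lambda:\coprod_d\mot(\Oalg)\to\Omega_{\PP^1}K$ is an equivalence, and
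it identifies $\mot(\mu)$ with the inverse of the periodicity
isomorphism $\beta$ of the motivic spectrum $KGL$.
\end{enumerate}}

Part (a) is proved in \S\ref{s:alg}, part (b) in \S\ref{s:top}, and
part (c) in \S\ref{s:line} and \S\ref{s:mot}. Classical Bott
periodicity is a conclusion of (b) and is not assumed. From \cite{LV}
we take only definitions.

\bpoint{Earlier work, and what is different here}
The correspondence in Figure~\ref{f:roof} is Larson and Vakil's. Our
$Q_{r,n}$ is isomorphic to their $T_{r,d}(m)$, which they describe by a
quiver using Str\o mme's resolution \cite{Str}. Bryan and Vakil
\cite{BV} streamline that description, still by way of Str\o mme's
lemma, and extend it to the real case. They also note the link with
controllable linear systems, whose moduli go back to Hazewinkel and
Kalman \cite{HK}. Our proof saves work in three places.

First, we treat the space as a Quot scheme from the start. Its quiver
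description is then its definition, and its stabilization maps are
closed embeddings because Quot schemes of $\PP^1$ are proper. This
removes Str\o mme's lemma and its converse, the codimensions of
splitting loci, and the construction of a spatial incarnation in
\cite[\S6]{LV}.

Second, one explicit homotopy (Lemma~\ref{l:line}) replaces the use of
purity, the Blakers--Massey theorem and Morel's connectivity theorem in
\cite[App.~A]{LV}. That route needs a perfect field, and either a double
suspension or a simple connectivity hypothesis. Our homotopy is modelled
on the contraction of the infinite Stiefel variety
\cite[\S4.2]{MV}; explicit homotopies play a similar role for Hilbert
schemes in \cite{HJNTY}.

Third, the passage to topology in \cite{LV} rests on theorems of
Mitchell \cite{Mit} and Cohen--Lupercio--Segal \cite{CLS}, and in
\cite{BV} on the approximation theorem for spaces of rational curves in
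flag varieties. We need only that every topological family of framed
bundles comes from some $Q_{r,n}$. The method for this, polynomial
approximation followed by spectral projection, is due to Atiyah and Bott
\cite{AB,At}, and Natori \cite{Nat} has phrased it with Quot schemes.
Those authors go on to construct an inverse of $\beta$ and check that it
is well defined. We skip that step by using the Chern character, a
shortcut that we believe is folklore.

\bpoint{Standing assumptions}
Everything is over a base scheme $B$, and the algebraic constructions
are pulled back from $\Z$. We write $\pi:\PP^1\times S\to S$ for the
projection and $[x:y]$ for the coordinates, with $z=x/y$ and
$\infty=V(y)$. We identify $\oh(1)$ with $\oh(H_0)$, where $H_0=V(x)$,
so twisting does not affect framings. The letter $n$ always means
$d+mr$. We assume $r\ge2$ and $m,n\ge1$; this excludes only finitely
many terms of an admissible sequence.

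\section{Highly connected morphisms and the category
\texorpdfstring{$\HoG$}{HoG}}\label{s:cat}

We recall the definitions of \cite[\S\S2--4]{LV}.

\epoint{Morphisms of stacks}
The stacks considered are smooth and of finite type over $B$, with
affine diagonal and irreducible fibers. A morphism is {\em
nicely-$k$-connected} if it is a composition of maps, each an open
embedding into an affine bundle over its target, with complement of
codimension $>k$ in every fiber. The {\em $k$-connected} morphisms form
the smallest class that satisfies two-out-of-three and contains the
affine bundles and the open embeddings whose complement has codimension
$>k$ in every fiber over $B$. This class contains the
nicely-$k$-connected morphisms.

\epoint{Sequences}
Below, $k_i$ stands for some weakly increasing unbounded sequence. An
object of $\cG$ is a sequence $X_\bullet$ of separated $k_i$-connected
morphisms $X_i\to X_{i+1}$ that has a {\em spatial incarnation}. This
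is a sequence $Y_\bullet$ of closed embeddings of smooth finite type
algebraic spaces, with compatible nicely-$k_i$-connected maps
$Y_i\to X_i$. Morphisms in $\cG$ are commuting ladders, up to
reindexing, so passing to a cofinal subsequence does not change an
object. The category $\HoG$ is obtained by inverting the ladders whose
rungs are $k_i$-connected. In particular $Y_\bullet\to X_\bullet$
becomes an isomorphism. The object $BGL$ is the sequence
$BGL(1)\to BGL(2)\to\cdots$, which is incarnated by the Grassmannians
$G(i,2i)$.

\epoint{Realizations}
Over $\C$ one sets $\tp(X_\bullet)=\bigcup Y_i(\C)$, and compares two
incarnations through their fiber product over $X_\bullet$. The motivic
space $\mot(X_\bullet)$ is the homotopy colimit of the $X_i$, viewed as
presheaves of groupoids on smooth $B$-schemes.

\tpoint{Lemma}\label{l:bgl}
{\em The map $BGL(n)\to BGL(n+1)$, $V\mapsto V\oplus\oh$, is
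$n$-connected.}

\begin{proof}
This is standard. To give $V$ is to give a bundle $W$ of rank $n+1$, a
nowhere vanishing section $s$, and a functional $\ell$ with $\ell(s)=1$.
Forgetting $\ell$ is an affine bundle. The possible $s$ form the
complement of the zero section of $W$, which has codimension $n+1$.
\end{proof}

\section{A Quot scheme and its two projections}

\epoint{Definition}
Let $\overline Q_{r,n}$ be Grothendieck's projective scheme of length
$n$ quotients of $\oh_{\PP^1}^r$ \cite{Gro}. Let $Q_{r,n}$ be the open
subscheme where the quotient is supported away from $\infty$. An
$S$-point of $Q_{r,n}$ is a quotient $\oh_S[z]$-module
$\oh_S[z]^r\twoheadrightarrow M$ that is locally free of rank $n$ over
$S$. In other words, it is a rank $n$ bundle $M$ on $S$ with maps
\[
\varphi:M\to M\quad(\text{the action of }z),\qquad v:\oh_S^r\to M,
\]
such that $v$ generates $M$ under $\varphi$. Generation is an open
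condition, and can be checked at geometric points.

Let $\cN\subset\oh^r$ be the kernel, a sheaf on $\PP^1\times S$, and put
\[
\cE=\cN^\vee(-m),\qquad A=M^\vee .
\]
Since $\cN=\oh^r$ near $\infty$, the sheaf $\cE$ is framed.

\tpoint{Lemma}\label{l:K}
{\em The sheaf $\cE$ is a vector bundle belonging to $U_{r,d}(m)$. We
have $\pi_*\cE(m-1)=A$, and in K-theory}
\begin{equation}\label{eq:K}
[\cE]-r=b\cdot\pi^*\bigl([A]-mr\bigr).
\end{equation}

\begin{proof}
The map $x-y\varphi:\pi^*M(-1)\to\pi^*M$ is injective, and its cokernel
is $M$, viewed as a sheaf on $\PP^1\times S$. Indeed, it is invertible
near $\infty$, and over $\A^1$ it is the usual presentation
$z-\varphi:M[z]\to M[z]$. As $v$ lifts the quotient map $\oh^r\to M$, we
get an exact sequence
\begin{equation}\label{eq:N}
0\longrightarrow\cN\longrightarrow\oh^r\oplus\pi^*M(-1)
\xrightarrow{\ (v,\ y\varphi-x)\ }\pi^*M\longrightarrow0 .
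\end{equation}
So $\cN$ is a vector bundle, and dually
\[
0\longrightarrow\pi^*A\longrightarrow\oh^r\oplus\pi^*A(1)
\longrightarrow\cE(m)\longrightarrow0 .
\]
Thus $\cE(m)$ has rank $r$ and degree $n$, and is globally generated.
Twisting by $\oh(-1)$ and pushing forward gives $\pi_*\cE(m-1)=A$.
Finally, $[\cE(m)]=r+b\,\pi^*[A]$. The Euler sequence gives
$[\oh(-1)]=1-b$ and $b^2=0$, so multiplying by $[\oh(-m)]=1-mb$ yields
\eqref{eq:K}.
\end{proof}

\tpoint{Proposition}\label{p:roof}
{\em The map $\psi:Q_{r,n}\to U_{r,d}(m)$ given by $\cE$ is an affine
bundle. The map $\rho:Q_{r,n}\to BGL(n)$ given by $A$ is
nicely-$(r-1)$-connected.}

\begin{proof}
The dual of $\cN\subset\oh^r$ is a map $s:\oh^r\to\cE(m)$ that restricts
to the framing at $\infty$. Conversely, given $\cE$ in $U_{r,d}(m)$ and
such an $s$, the map $s^\vee$ is injective on every fiber of $\pi$. Its
cokernel is therefore flat over $S$, of length $n$, and supported away
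from $\infty$. So the fiber of $\psi$ over $\cE$ is the space of such
$s$. Since $H^1(\cE(m-1))=0$ on fibers,
\[
0\longrightarrow\pi_*\cE(m-1)\overset{y}{\longrightarrow}\pi_*\cE(m)
\longrightarrow\cE|_\infty\longrightarrow0
\]
is an exact sequence of vector bundles, compatible with base change. The
maps $s$ are its splittings, which form a torsor under
$(\pi_*\cE(m-1))^r$.

The fiber of $\rho$ is the set of generating pairs $(\varphi,v)$ in
$\End(M)\oplus M^r$. Over an algebraically closed field, a pair fails to
generate exactly when $\ell\varphi=c\ell$ and $\ell v=0$ for some scalar
$c$ and some nonzero functional $\ell$ (Hautus's test \cite{Hau}). For
each $([\ell],c)\in\PP^{n-1}\times\A^1$ these are $n+r$ independent
linear conditions. So the failure locus has codimension at least $r$.
\end{proof}

In particular $Q_{r,n}$ is smooth and of finite type, with geometrically
irreducible fibers, and $U_{r,d}(m)$ inherits these properties through
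$\psi$. Like any stack of framed bundles on $\PP^1$, it has affine
diagonal.

\section{Stabilization, and proof of Bott periodicity in
\texorpdfstring{$\HoG$}{HoG}}\label{s:alg}

\point\label{s:iota}
Suppose $r\le r'$ and $m\le m'$, and put $n'=d+m'r'$. Define
$\iota:Q_{r,n}\to Q_{r',n'}$ by
\begin{equation}\label{eq:iota}
\cN\longmapsto\cN'=\cN\bigl(-(m'-m)H_0\bigr)\oplus\oh(-m'H_0)^{r'-r}
\ \subset\ \oh^{r'} .
\end{equation}
Then $\cE'=\cE\oplus\oh^{r'-r}$ as framed bundles.

Over $\A^1$ we have $\cN'=\Delta(\cN\oplus\oh[z]^{r'-r})$, where $\Delta$
is the diagonal matrix with $r$ entries $z^{m'-m}$ followed by $r'-r$
entries $z^{m'}$. So the new quotient $M'$ contains the submodule
$\Delta\oh[z]^{r'}/\cN'\cong M$, and
$M'/M=\oh[z]^{r'}/\Delta\oh[z]^{r'}$ is independent of the point of
$Q_{r,n}$. The monomials $z^ae_k$ not lying in $\Delta\oh[z]^{r'}$ are a
basis of a trivial bundle $C$ on $S$, and
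\begin{equation}\label{eq:split}
M'=M\oplus C
\end{equation}
as vector bundles. Both $\iota$ and \eqref{eq:split} are compatible with
composition, under which the matrices $\Delta$ multiply. We obtain a
commuting diagram whose outer vertical maps add trivial summands:
\begin{equation}\label{eq:ladder}
\begin{tikzcd}
U_{r,d}(m)\arrow[d] & Q_{r,n}\arrow[l,"\psi"']\arrow[r,"\rho"]
  \arrow[d,"\iota"] & BGL(n)\arrow[d]\\
U_{r',d}(m') & Q_{r',n'}\arrow[l,"\psi"']\arrow[r,"\rho"] & BGL(n').
\end{tikzcd}
\end{equation}

\tpoint{Lemma}\label{l:closed}
{\em The map $\iota$ is a closed embedding. All three vertical maps in
\eqref{eq:ladder} are separated and $\min(r-1,n)$-connected.}

\begin{proof}
Formula \eqref{eq:iota} also defines a map
$\overline Q_{r,n}\to\overline Q_{r',n'}$. It is a monomorphism, since
$\cN'$ determines $\cN$, and it is proper. Hence it is a closed
embedding. It changes the quotient only along $H_0$, so the preimage of
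$Q_{r',n'}$ is $Q_{r,n}$. Thus $\iota$ is a closed embedding.

The outer maps are separated because $\Isom(V,W)$ is closed in
$\Isom(V\oplus\oh^c,W\oplus\oh^c)$. The right-hand map is $n$-connected by
Lemma~\ref{l:bgl}. Proposition~\ref{p:roof} and two-out-of-three carry
the connectivity across \eqref{eq:ladder} from right to left.
\end{proof}

(When $m=m'$, it is stated in \cite[\S6]{LV} that $\iota$ is not a closed
embedding, and the boundary of its image is deleted. By the lemma that
boundary is empty, so the step is harmless but not needed.)

\epoint{Proof of Theorem~\ref{t:main}(a)}
Given an admissible sequence, put $n_i=d+m_ir_i$ and
$Q_i=Q_{r_i,n_i}$. The numbers $\min(r_i-1,n_i)$ are weakly increasing
and unbounded, because $m_i\ge1$. By Proposition~\ref{p:roof} and
Lemma~\ref{l:closed}, the sequences $U_\bullet$ and $BGL(n_\bullet)$ are
objects of $\cG$, and {\em $Q_\bullet$ is a spatial incarnation of both}.
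So
\[
\mu=\rho\circ\psi^{-1}:U_\bullet\longrightarrow BGL(n_\bullet)\cong BGL
\]
is an isomorphism in $\HoG$. By Lemma~\ref{l:K} it is induced by
$\cE\mapsto\pi_*\cE(m-1)$, so for constant $m_i$ it is the map $\mu$ of
\cite[\S6]{LV}.

If one admissible sequence is termwise at most another,
Lemma~\ref{l:closed} shows that the ladder between the two sequences of
stacks is inverted in $\HoG$. These ladders are compatible with
composition, and any two admissible sequences lie below their termwise
maximum. This gives the canonical isomorphisms. \qed

\section{A straight-line contraction}\label{s:line}

Let $P_{r,n}\to Q_{r,n}$ be the $GL(n)$-torsor of bases of $M$. Thus
$P_{r,n}$ is the space of generating pairs of matrices $(\varphi,v)$, of
sizes $n\times n$ and $n\times r$. By \eqref{eq:split}, $\iota$ lifts to a
map $P_{r,n}\to P_{r',n'}$ that is equivariant for
$GL(n)\subset GL(n')$.

\tpoint{Lemma}\label{l:line}
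{\em If $r'-r\ge n$, then $P_{r,n}\to P_{r',n'}$ is $\A^1$-homotopic to a
constant map.}

\begin{proof}
With respect to $M'=\oh^n\oplus C$, the image of $(\varphi,v)$ has the
form
\[
\varphi'=\begin{pmatrix}\varphi&\sigma\\0&\varphi_0\end{pmatrix},\qquad
v'=\begin{pmatrix}u\\v_0\end{pmatrix},
\]
where $(\varphi_0,v_0)$ is the constant generating pair of $M'/M$. For
$1\le k\le n$, the new generator $g_k=e_{r+k}$ gives a string of basis
vectors $g_k,zg_k,\dots,z^{m'-1}g_k$ of $C$, and $z^{m'}g_k=0$ in $M'$. So
$u$ vanishes on $e_{r+k}$, and $\sigma$ vanishes on this string. Let
$\tau:C\to\oh^n$ send $z^{m'-1}g_k$ to the $k$th basis vector
$\epsilon_k$, and all other monomials to $0$. Put
\[
\varphi_t=\begin{pmatrix}(1-t)\varphi&(1-t)\sigma+t\tau\\0&\varphi_0
\end{pmatrix},\qquad
v_t=\begin{pmatrix}(1-t)u\\v_0\end{pmatrix}.
\]
This is $(\varphi',v')$ at $t=0$, and is constant at $t=1$. It remains to
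see that it generates at a geometric point with $t\ne0$. There
$\varphi_t^{m'}g_k=t\epsilon_k$, so the submodule generated contains
$\oh^n$. Modulo $\oh^n$ the pair is $(\varphi_0,v_0)$, which generates.
\end{proof}

\tpoint{Corollary}\label{c:equiv}
{\em If $B$ is Noetherian of finite dimension, then
\[
\mot(U_\bullet)\overset{\psi}{\longleftarrow}\mot(Q_\bullet)
\overset{\rho}{\longrightarrow}\mot(BGL)
\]
are equivalences. Over $\C$, the map $\rho:\bigcup Q_i(\C)\to BU$
classifying the stable bundle $A$ is a homotopy equivalence.}

\begin{proof}
All colimits here are homotopy colimits. Put $P_i=P_{r_i,n_i}$. By
Lemma~\ref{l:line}, after passing to a subsequence each $P_i\to P_{i+1}$
factors up to homotopy through a point. So $P_\infty=\colim P_i$ is also
the colimit of a sequence of points, and is contractible.

Torsors under $GL(n)$ are Zariski-locally trivial. Hence $Q_i$ is the
colimit of the bar construction $GL(n_i)^{\times\bullet}\times P_i$, and
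$BGL(n_i)$ is the colimit of $GL(n_i)^{\times\bullet}$. Exchanging
colimits, we see that $\rho$ (up to the duality $M\leftrightarrow A$) is
the colimit of the projections
$GL^{\times k}\times P_\infty\to GL^{\times k}$. These are equivalences, so
$\rho$ is one too. The same argument applies to complex points.

For $\psi$, write the presheaf $U_{r_i,d}(m_i)$ as a colimit of smooth
schemes $S$. Colimits of presheaves commute with pullback, so $\psi$ is
the colimit of its pullbacks to these $S$. Each pullback is a torsor under
a vector bundle, and hence a motivic equivalence.
\end{proof}

So $\mot(\mu)=\rho\circ\psi^{-1}$ is defined and is an equivalence, which
proves the first half of Theorem~\ref{t:main}(c). Its double suspension is
the image of $\mu$ under the functor of \cite[App.~A]{LV}.

\section{Classical Bott periodicity}\label{s:top}

\point
Let $B=\C$ and $Q_\infty=\bigcup Q_i(\C)$. Since $Q_\bullet$ incarnates both
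sides, $\tp(\Oalg)=Q_\infty$, and $\tp(\mu)$ followed by the usual
identification $\tp(BGL)\simeq BU$ is the map $\rho$ of
Corollary~\ref{c:equiv}. (On the fiber product of $Q_\bullet$ with the
Grassmannians, $A$ is the tautological bundle.)

For a finite complex $X$, the group $[X,\Omega^2BU]$ is the kernel of
$K(S^2\times X)\to K(\infty\times X)$. The framed bundles $\cE$ classify a
map $\lambda:Q_\infty\to\Omega^2_dBU$. Let $\beta_d$ be the restriction of
$\beta$ to $\{d\}\times BU$. As $[A]-mr=([A]-n)+d$, equation \eqref{eq:K}
says that
\begin{equation}\label{eq:finite}
\lambda\circ f\simeq\beta_d\circ\rho\circ f
\quad\text{for every map $f$ from a finite complex to $Q_\infty$.}
\end{equation}

\tpoint{Lemma}\label{l:onto}
{\em Let $X$ be a connected finite complex. Every class in
$[X,\Omega^2BU]$ is the pullback of $[\cE]-r$ along a continuous map
$X\to Q_{r,n}(\C)$, for some $r$, $m$ and $n$.}

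\begin{proof}
The class is $[E]-r$ for a bundle $E$ of some rank $r\ge2$ on $S^2\times X$
that is trivial on $\infty\times X$. Then $E^\vee$ is trivial over both
$\{|z|\le1\}\times X$ and $\{|z|\ge1\}\times X$. Its clutching function
$S^1\times X\to GL_r(\C)$ expresses the inner frame in terms of the outer
one; in this convention $\oh(-1)$ has clutching function $z$.

Nearby clutching functions give isomorphic bundles. By Stone--Weierstrass
we may therefore take the clutching function to be $z^{-m}p(z)$, where $m$
is large and $p$ is a matrix polynomial whose coefficients are continuous
on $X$. After adding $\varepsilon z^lI$ with $l>\deg p$ and $\varepsilon>0$
small, and dividing by $\varepsilon$, we may assume that $p$ is monic of
degree $l$.

Now $L=\C[z]^r/p\,\C[z]^r$ is the trivial bundle on $X$ of polynomials of
degree $<l$, and $z$ acts on it by a continuous companion matrix. Its
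eigenvalues are the roots of $\det p$, and so avoid the unit circle.
Integrating the resolvent around that circle gives a continuous splitting
$L=M\oplus M^{\mathrm{out}}$, according to whether the eigenvalues lie
inside or outside. The quotients $\C[z]^r\to M$ define a continuous map
$X\to Q_{r,n}(\C)$.

The bundle $\cN$ agrees with $\oh^r$ over $|z|\ge1$, and with $p\,\oh^r$ over
$|z|\le1$. The two resulting frames are continuous on $X$. Indeed, in
\eqref{eq:N} the second component of a standard basis vector $e$ is
$(x-y\varphi)^{-1}ve$, and that of a column $\sum a_kz^k$ of $p$ is
$\sum_k(z^{k-1}+z^{k-2}\varphi+\dots+\varphi^{k-1})va_k$. So $\cN$ has
clutching function $p$. Hence $\cN\cong E^\vee(-m)$, that is, $\cE\cong E$.
\end{proof}

\epoint{Proof of Theorem~\ref{t:main}(b)}
By Lemma~\ref{l:onto} and \eqref{eq:K}, the map
$\beta:K(X)\to[X,\Omega^2BU]$ is surjective. Taking $X$ to be a point or a
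sphere, and splitting off the base point, we get surjections
\[
\beta:\widetilde K(S^k)\longrightarrow\widetilde K(S^{k+2})\qquad(k\ge0).
\]
We have $\widetilde K(S^0)=\Z$ and $\widetilde K(S^1)=0$. So the odd groups
vanish, and $\widetilde K(S^{2k})$ is generated by $\beta^k(1)$. This class
has infinite order, since its pullback $b\boxtimes\dots\boxtimes b$ to
$(S^2)^k$ has nonzero Chern character. All the surjections are therefore
bijections. As $\beta$ is additive, it is an isomorphism on homotopy groups
at every base point, and hence a homotopy equivalence.

Next, two maps $BU\to\Omega^2BU$ that are homotopic on all finite
subcomplexes are homotopic. Indeed, by the Milnor sequence their difference
lies in $\lim^1[G(i,2i),\Omega^3BU]$. These groups are zero, because
Grassmannians have only even cells and $BU$ has no odd homotopy groups.
Since $\rho:Q_\infty\to BU$ is an equivalence, \eqref{eq:finite} now gives
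\[
\lambda\simeq\beta_d\circ\rho .
\]
So $\lambda$ is an equivalence, and it identifies $\tp(\mu)$ with
$\beta_d^{-1}$.

Finally, Atiyah's index map $\alpha$ is natural and $K(X)$-linear, and is
normalized by $\alpha(b)=1$ \cite{At}. Thus $\alpha\beta$ is the identity on
finite complexes. By the previous paragraph $\alpha\simeq\beta^{-1}$. \qed

\section{Comparison with motivic Bott periodicity}\label{s:mot}

\point\label{s:facts}
Let $B$ be regular, Noetherian, separated and of finite dimension. We know
already that $\mot(\mu)$ is an equivalence. To compare it with the
periodicity of $KGL$ we use three published facts. The first two are needed
to state the comparison, and the third rules out phantom maps. Here $X$
ranges over smooth separated $B$-schemes of finite type.
\begin{enumerate}
\item[(i)] Algebraic K-theory is a motivic space $K$ with $[X,K]=K_0(X)$.
The map $\Z\times BGL\to K$, $(d,V)\mapsto[V]-\rk V+d$, is an equivalence
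\cite[\S4, Prop.~3.7 and Thm.~3.13]{MV}.
\item[(ii)] The group $[X,\Omega_{\PP^1}K]$ is the kernel of
$K_0(\PP^1\times X)\to K_0(\infty\times X)$. Multiplication by $b$ is an
equivalence $\beta:K\to\Omega_{\PP^1}K$ \cite[\S8, Thm.~2.1]{Qui}. The
spectrum $KGL$ is $(K,K,\dots)$ with structure maps $\beta$
\cite[\S6.2]{Voe}. (This map is called $-\beta$ in \cite[App.~A]{LV}.)
\item[(iii)] An endomorphism of $K$ in the motivic homotopy category is
determined by its effect on the sets $K_0(X)$ \cite[Thm.~0.2]{Riou}.
\end{enumerate}

\epoint{End of the proof of Theorem~\ref{t:main}(c)}
Let $\Omega=\coprod_d\mot(\Oalg)$. By Corollary~\ref{c:equiv} and (i), the
maps $\mot(\mu)$ assemble to an equivalence $\mu:\Omega\to K$. The classes
$[\cE]-r$, trivialized along $\infty$ by the framing, define
$\lambda:\Omega\to\Omega_{\PP^1}K$. On each scheme $Q_i$ the map $\mu$ is
the class $[A]-m_ir_i$, so $\lambda\simeq\beta\mu$ on $Q_i$ by \eqref{eq:K}.

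Each $X$ is a compact object among motivic spaces. By
Corollary~\ref{c:equiv}, every map $X\to\Omega$ therefore factors through a
finite disjoint union of schemes $Q_i$, for various $d$. It follows that
$\beta^{-1}\lambda\mu^{-1}$ acts as the identity on every $K_0(X)$. By (iii)
it is the identity. Thus $\lambda\simeq\beta\mu$, so $\lambda$ is an
equivalence and identifies $\mu$ with $\beta^{-1}$. \qed

\end{document}
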